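# Can the mixing of a hadronic molecule with its $\bar QQ$ neighbours be read off their widths?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanhart and Nefediev found that, in a one-channel model without meson exchange, compact states decouple from a hadronic molecule when their coupling to the continuum tends to infinity. We derive an exact relation that replaces this limiting statement. The probability to find any chosen set of neighbouring resonances in a bound state is fixed by pole positions, pole couplings and the long-range force. This holds at every coupling, for any number of two-hadron channels and for arbitrary Hermitian short-distance dynamics. For one $S$-wave channel with finite-range forces the probability is $X[\prod_j(1+\epsilon_j)-1]$, where $X$ is the compositeness and $\epsilon_j$ is an explicit function of the pole positions, proportional to the width for a narrow resonance. It follows that narrow neighbours cannot mix appreciably with a molecule, and that the compositeness limits the widths of all neighbours together. The bounds are optimal. The $1/g^2$ decoupling law becomes an explicit inequality, uniform in the number of quark states and valid in the presence of exchange forces. With $S$-wave $D^*K$ dynamics, the $D_{s1}(2536)$ makes up less than 2% of the $D_{s1}(2460)$.

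## I. Introduction

Several hadrons with heavy quarks, among them the $X(3872)$ and the $D_{s1}(2460)$, lie just below an $S$-wave threshold and are commonly described as bound states of two mesons [1]. Their quantum numbers are also those of quark-model levels. A molecular description is therefore reliable only if the mixing with these levels is under control.

Hanhart and Nefediev [2], building on Ref. [3], addressed this problem with $N$ bare states coupled with strength $g$ to one continuum channel. For $g\to\infty$ one pole becomes a molecule, while the residues of $N-1$ compact states fall as $1/g^2$, much as in resonance trapping in nuclear physics [4]. They proposed that a molecule should generally be accompanied by unusually narrow neighbours. Their result is asymptotic and concerns a single channel, and they pointed out that $t$-channel exchanges might spoil the mechanism. Pole trajectories with a direct interaction and one bare state were later studied numerically [5], and a recent review still lists the interplay of quark states and exotics among the open tasks [6].

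Weinberg's relations [7] and their refinements [8–10] do not settle the matter. They estimate the total compact probability and do not attribute it to particular states. They also carry an additive uncertainty, controlled by the product of the binding momentum $\gamma$ and the range $R$, which hides a small admixture.

In this work we show that the admixture of each neighbouring resonance is itself fixed by observables. We give it in closed form, derive the best possible bounds that follow from it, and apply them to the model of Ref. [2] at finite coupling, with and without exchange forces.

The tools are classical. We use the Green identity of $R$-matrix theory [11], which also underlies the Bell–Steinberger relation [12] and the overlap relations of Siegert states [13]. The optimality proof is an interpolation argument of the Nevanlinna–Pick type [14]. The spatial meaning of compositeness is taken from Bruns [15]. Upper limits on a bound-state residue have long been known [16]. For one elastic channel with no other bound state, our inequality (10) can also be extracted from the product representation of the $S$ matrix [17], and an analogous bound in two-dimensional field theory is given in Ref. [18]. What we have not found in earlier work are the identities for the mixing probability, Eqs. (4), (6), (9) and (15), the coupled-channel bounds, and the finite-coupling estimates of Sec. IV.

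## II. Compositeness and compact wave functions

Fix a radius $R\ge0$ and $n$ two-hadron channels with reduced masses $\mu_c$. We write a state as $\Psi=(\phi,\psi(r))$, where $\psi$ is the $n$-component radial wave function at $r>R$. The vector $\phi$, which we call the compact part, belongs to a Hilbert space $\mathcal K$ containing everything else. This includes $\bar QQ$ and multiquark states, hadron pairs at $r<R$, and further channels that are closed at the energies considered. We assume only the following:

1. The Hamiltonian $H$ is Hermitian and independent of the energy.
2. At $r>R$ it acts as $-(2\mu)^{-1}d^2/dr^2+U(r)$. The bounded Hermitian matrix $U$ contains the thresholds, the centrifugal barriers and the tails of the exchange forces.
3. The two parts communicate only through the boundary values $u=\psi(R)$ and $v=(2\mu)^{-1}\psi'(R)$.

Inside $\mathcal K$ the number of states, their couplings and form factors, and the direct forces are arbitrary.

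Take two solutions of the Schrödinger equation with energies $E_a$ and $E_b$, possibly complex, and cut off their exterior parts smoothly at large $r$. By the third assumption this does not change the compact part of $H\Psi$. Insert the truncated states into $\langle H\Psi_a|\Psi_b\rangle=\langle\Psi_a|H\Psi_b\rangle$ and integrate by parts. The potential cancels, and

$$
(E_a^*-E_b)\,\langle\phi_a|\phi_b\rangle=u_a^\dagger v_b-v_a^\dagger u_b . \tag{1}
$$

Let $\Psi_0$ be a normalised bound state with energy $E_0=-E_B$. Its compositeness is

$$
X=\sum_cX_c,\qquad X_c=\int_R^\infty|\psi_{0c}|^2dr,\qquad \|\phi_0\|^2=1-X. \tag{2}
$$

For one $S$-wave channel with $U=0$, Weinberg's compositeness, defined from the residue, is $X_W=Xe^{2\gamma R}$ with $\gamma=\sqrt{2\mu E_B}$ [15].

A resonance is an outgoing-wave solution $\Psi_j$ with $\mathrm{Im}\,E_j=-\Gamma_j/2<0$. We thus keep one pole of each conjugate pair, and we assume that $U$ approaches its asymptotic form fast enough for such solutions to be defined. The exterior part of $\Psi_j$ grows with $r$, but $\phi_j$ is normalisable. It is the compact wave function of the physical, dressed state.

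For a finite set $J$ of distinct resonances with linearly independent $\phi_j$, let $P_J$ be the orthogonal projector on their span. The quantity

$$
Z_J=\|P_J\phi_0\|^2
$$

is the probability to find these states in the molecule. For a single resonance we write $Z_j$. In the model of Ref. [2], each $\phi_j$ is literally a superposition of bare $\bar QQ$ states.

## III. General considerations

Since $E_i^*\ne E_j$ and $E_j^*\neq E_0$, Eq. (1) determines all the overlaps that enter $Z_J$:

$$
\mathcal N_{ij}\equiv\langle\phi_i|\phi_j\rangle=\frac{u_i^\dagger v_j-v_i^\dagger u_j}{E_i^*-E_j},\qquad
w_j\equiv\langle\phi_j|\phi_0\rangle=\frac{u_j^\dagger v_0-v_j^\dagger u_0}{E_j^*-E_0}. \tag{3}
$$

Projecting $\phi_0$ on the span of the $\phi_j$ gives

$$
\boxed{\,Z_J=w^\dagger\mathcal N^{-1}w\,}\;=\max_x\left[2\,\mathrm{Re}\,x^\dagger w-x^\dagger\mathcal Nx\right], \tag{4}
$$

and, since $Z_J\le\|\phi_0\|^2$,

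$$
X+Z_J\le1. \tag{5}
$$

For a given $U$, the boundary values $u_a$ and $v_a$ follow from the pole position and the asymptotic amplitudes of $\psi_a$, that is, from the pole couplings. The normalisation of each resonance drops out of Eq. (4). Therefore all models that agree on the long-range force and on the pole parameters give the same mixing probability, however much they differ at short distances.

### A. One channel

For $n=1$ write $v_a=L_au_a$, where $2\mu L_a$ is the logarithmic derivative at $R$ of the outgoing solution in the potential $U$. For the bound state $L_0$ is real. Equation (3) gives $\mathcal N_{jj}=2|u_j|^2\,\mathrm{Im}L_j/\Gamma_j$, so that $\mathrm{Im}L_j>0$ and

$$
Z_j=|u_0|^2\,\frac{\Gamma_j\,|L_j-L_0|^2}{2\,\mathrm{Im}L_j\,|E_j-E_0|^2}
\;\ge\;|u_0|^2\,\frac{\Gamma_j\,\mathrm{Im}L_j}{2|E_j-E_0|^2}. \tag{6}
$$

Exchange forces, including their left-hand cuts, are accounted for exactly through $L$.

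Now consider an $S$ wave with $U=0$. Then $E=k^2/2\mu$, $L=ik/2\mu$ and $|u_0|^2=2\gamma X$. Let the resonance poles be $k_j=p_j-iq_j$ with $p_j,q_j>0$. Put $u_j=1$, $\alpha_j=ik_j$ and $\alpha_0=-\gamma$. Equation (3) becomes

$$
\mathcal N_{ij}=\frac1{\alpha_i^*+\alpha_j},\qquad w_j=\frac{u_0}{\alpha_j^*+\alpha_0}.
$$

Consider the Cauchy matrix $C_{ab}=1/(\alpha_a^*+\alpha_b)$ with $a,b\in\{0\}\cup J$. Its determinant is $\prod_{a<b}|\alpha_a-\alpha_b|^2/\prod_{a,b}(\alpha_a^*+\alpha_b)$. The same formula applies to $\mathcal N$ and to its principal minors, so $\mathcal N$ is positive definite. We evaluate $\det C/\det\mathcal N$ once as a Schur complement and once from Cauchy's formula:

$$
-\frac1{2\gamma}-\frac{w^\dagger\mathcal N^{-1}w}{|u_0|^2}
=-\frac1{2\gamma}\prod_{j\in J}\frac{|k_j-i\gamma|^2}{|k_j+i\gamma|^2}. \tag{7}
$$

Each factor of the product equals $1+\epsilon_j$, with

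$$
\epsilon_j=\frac{4\gamma q_j}{p_j^2+(q_j-\gamma)^2}\simeq\sqrt{\frac{E_B}{E_R}}\,\frac{\Gamma_j}{E_R+E_B}. \tag{8}
$$

The last form applies to a narrow state, $\Gamma_j\ll E_R=\mathrm{Re}E_j$. We arrive at

$$
\boxed{\,Z_J=X\Big[\prod_{j\in J}(1+\epsilon_j)-1\Big].\,} \tag{9}
$$

This identity holds for broad and overlapping resonances, and whatever other poles the amplitude has. The range enters only through the overall factor $X=X_We^{-2\gamma R}$. It therefore produces a relative uncertainty in $Z_J$, so that even a very small admixture can be resolved.

Combining Eqs. (5) and (9) gives

$$
\sum_{j\in J}\ln(1+\epsilon_j)\le\ln\frac1X=2\gamma R-\ln X_W, \tag{10}
$$

$$
Z_J\le1-\prod_{j\in J}\frac1{1+\epsilon_j}. \tag{11}
$$

Both hold for every finite $J$, and hence for an infinite tower. We conclude that

- the compositeness of the molecule limits the widths of all its neighbours together, whatever the binding mechanism;
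- their admixture is bounded by pole positions alone, with no reference to the range or to any coupling constant.

The algebra of Eq. (7) does not depend on the sign of $\gamma$. For a virtual state it therefore still determines $\|P_J\phi_0\|^2/|u_0|^2$. For a pole exactly at threshold this ratio equals $2\sum_jq_j/|k_j|^2$. In that case Eq. (1) at two nearby real energies gives

$$
\frac{\|\phi_0\|^2}{|u_0|^2}=-\frac{d}{dk^2}\,k\cot(\delta+kR)\Big|_{k=0}=R-\frac{r_e}{2},
$$

where $r_e$ is the effective range. Thus

$$
r_e\le2R-4\sum_j\frac{q_j}{|k_j|^2}, \tag{12}
$$

which sharpens Wigner's bound $r_e\le 2R$ [19].

A neighbour below threshold, with binding momentum $\gamma_b$ and compositeness $X_b$, is treated in the same way. Equation (1) gives $\langle\phi_b|\phi_0\rangle=-u_b^*u_0/(\gamma+\gamma_b)$, and $\|\phi_b\|^2=1-X_b$. Hence

$$
Z_b=\frac{4\gamma\gamma_b}{(\gamma+\gamma_b)^2}\,\frac{X\,X_b}{1-X_b}\le1-X .
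$$

At fixed binding momenta, $X\to1$ thus forces $X_b\to0$.

### B. Several channels

Consider $n$ $S$-wave channels with arbitrary thresholds and masses, and no forces beyond $R$. Let the resonances in $J$ lie on the sheet where all these channels are open. Define $\gamma_c$, $k_{jc}$, $\alpha_{jc}$ and $\epsilon_{jc}$ channel by channel, and set $\Pi_c=\prod_j(1+\epsilon_{jc})$. Equation (3) reads

$$
\mathcal N_{ij}=\sum_c\frac{u_{ic}^*u_{jc}}{\alpha_{ic}^*+\alpha_{jc}},\qquad
w_j=\sum_c\frac{u_{jc}^*u_{0c}}{\alpha_{jc}^*-\gamma_c}. \tag{13}
$$

The bracket in Eq. (4) is then a sum over channels. The term of channel $c$ is the one-channel bracket evaluated at $y_j=u_{jc}x_j$, so by Eq. (9) it cannot exceed $X_c(\Pi_c-1)$. Using also $X\le1-Z_J$, we find

$$
Z_J\le\sum_cX_c(\Pi_c-1),\qquad Z_J\le1-\frac1{\max_c\Pi_c}. \tag{14}
$$

The second bound again involves only pole positions.

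The first bound is saturated for suitable couplings. Choose $u_{jc}$ equal to the maximising $y_j$ of channel $c$, and take all $x_j=1$. If $X_c>0$, none of these $y_j$ vanishes, because removing a resonance strictly lowers the maximum (9). Hence $\mathcal N$ is positive definite for this choice.

For a single resonance the branching fractions can be used as well. The numbers $b_{jc}=|u_{jc}|^2/(2q_{jc}\mathcal N_{jj})$ are the fractions of the outgoing flux at $r=R$, and they add up to one. Equation (13) gives

$$
Z_j=\Big|\sum_ce^{i\theta_c}\sqrt{X_c\,b_{jc}\,\epsilon_{jc}}\Big|^2, \tag{15}
$$

where $\theta_c$ is the phase of the $c$-th term of $w_j$. With $\bar\epsilon_j=\sum_cb_{jc}\epsilon_{jc}$, the Cauchy–Schwarz inequality and Eq. (5) give

$$
Z_j\le X\bar\epsilon_j,\qquad Z_j\le\frac{\bar\epsilon_j}{1+\bar\epsilon_j}. \tag{16}
$$

Since the terms in Eq. (15) can cancel, small mixing no longer implies a small total width. The partial width into the molecular channel, say $c=1$, is still constrained. The triangle inequality applied to Eq. (15), followed by the Cauchy–Schwarz inequality, gives

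$$
X_1b_{j1}\epsilon_{j1}\le\Big(Z_j+\sum_{c\ne1}X_c\Big)\big(1+\bar\epsilon_j-b_{j1}\epsilon_{j1}\big).
$$

By Eq. (5) the first bracket is at most $1-X_1$. Rearranging,

$$
b_{j1}\,\epsilon_{j1}\le(1-X_1)(1+\bar\epsilon_j). \tag{17}
$$

Thus, as $X_1\to1$ at fixed pole positions, every neighbour decouples from the channel that forms the molecule. This is the expectation of Ref. [2], now established for coupled channels and without a strong-coupling assumption.

### C. Optimality

We now show that Eq. (5) exhausts the constraints on these data. Prescribe $U$, a decaying exterior solution $\psi_0$ with $\|\psi_0\|^2=X$, and $M$ outgoing exterior solutions $\psi_j$. Define $\mathcal N$ and $w$ by Eq. (3), and suppose that $\mathcal N$ is positive definite and $X+w^\dagger\mathcal N^{-1}w<1$.

The matrix

$$
\begin{pmatrix}1-X&w^\dagger\\ w&\mathcal N\end{pmatrix}
$$

is then positive definite. It is therefore the Gram matrix of a basis $\phi_0,\dots,\phi_M$ of $\mathbb C^{M+1}$. On the span of the vectors $(\phi_a,u_a)\in\mathbb C^{M+1}\oplus\mathbb C^n$ define the linear map

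$$
T(\phi_a,u_a)=(E_a\phi_a,v_a).
$$

This map is symmetric precisely when Eq. (1) holds for all $a$ and $b$. For $a=b=0$ it holds because a decaying solution carries no flux, and in all other cases it holds by construction.

Let $P$ project on this span. The matrix

$$
TP+(TP)^\dagger-PTP\equiv\begin{pmatrix}A&W\\W^\dagger&B\end{pmatrix}
$$

is a Hermitian extension of $T$. Define a Hamiltonian by its action $A\phi+Wu$ on the compact part and by the boundary condition $v=W^\dagger\phi+Bu$. It describes $M+1$ bare states and a contact interaction, both coupled to the continuum at $r=R$. Each $(\phi_a,\psi_a)$ solves its Schrödinger equation, and $(\phi_0,\psi_0)$ is normalised.

Hence every set of data that satisfies Eq. (5) strictly is realised by a Hamiltonian. In particular, Eqs. (10), (11) and (14) cannot be improved without further input. For one channel, diagonalising $A$ and rephasing the bare states makes all couplings real, so the model is also invariant under time reversal.

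## IV. A concrete model

We return to the model of Ref. [2] with its nonrelativistic loop, and use units $2\mu=1$. It contains mesons of mass $m$, bare states with masses $M_l$ and dimensionless couplings $g_l$, and a loop function $(\varkappa+ik)/(16\pi m)$. The poles solve

$$
1+(\varkappa+ik)\,h(k^2)=0,\qquad h(E)=\sum_{l=1}^N\frac{c_l}{E-\Delta_l^2}, \tag{18}
$$

with $c_l=mg_l^2/16\pi$, $\Delta_l^2=M_l^2/4-m^2$ and $\Delta_1^2<\Delta_2^2<\dots$.

This is a special case of Sec. II, with $R=0$, $\mathcal K=\mathbb C^N$ and

$$
(H\Psi)_l=\Delta_l^2\phi_l-\sqrt{c_l}\,(v+\varkappa u),\qquad u=\sum_l\sqrt{c_l}\,\phi_l .
$$

Indeed, Eq. (1) follows by substitution. The solutions obey

$$
v=-\Big(\varkappa+\frac1h\Big)u,\qquad \phi_l=\frac{\sqrt{c_l}\;u}{(E-\Delta_l^2)\,h}, \tag{19}
$$

and $v=iku$ reproduces Eq. (18). An exchange potential $U$ can be added without changing Eq. (19).

Consider a bound state below the lowest bare level, and let $\sigma=-h(E_0)$. All terms of $\sigma$ are positive, so $\sigma\ge c_1/(\Delta_1^2-E_0)$. It follows that

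$$
\frac{1-X}{|u_0|^2}=\frac1{\sigma^2}\sum_l\frac{c_l}{(\Delta_l^2-E_0)^2}\le\frac1{\sigma\,(\Delta_1^2-E_0)}\le\frac1{c_1}. \tag{20}
$$

### A. Without exchange forces

Let all bare levels lie above threshold, as in model A of Ref. [2]. The bound-state condition is $\gamma+1/\sigma=\varkappa$, and its left-hand side increases with $\gamma$. Thus a bound state exists if and only if $\varkappa\sum_lc_l/\Delta_l^2>1$. It is then unique and has $\gamma<\varkappa$.

Insert $|u_0|^2=2\gamma X$ and $1/\sigma=\varkappa-\gamma$ in Eq. (20), and use $2\gamma(\varkappa-\gamma)\le\varkappa^2/2$. Together with Eq. (10) this gives

$$
\prod_j(1+\epsilon_j)\le\frac1X\le1+\min\left\{\frac{32\pi\varkappa}{m\,g_1^2},\ \frac{\varkappa^2}{2\Delta_1^2}\right\}. \tag{21}
$$

The first entry is the $1/g^2$ law, now with an explicit constant, for all neighbours at once and for any $N$. The second entry does not involve the couplings. For the parameters of model A, $\varkappa=0.1$ GeV and $\Delta_1^2=0.09$ GeV$^2$, it equals $1/18$. That bound state is therefore more than 94% molecular at every coupling for which it exists.

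The entire compact probability can be accounted for. Multiplying Eq. (18) by $\prod_l(k^2-\Delta_l^2)$ gives a monic polynomial $D(k)$ of degree $2N$, and

$$
S(k)=\frac{\varkappa+1/h-ik}{\varkappa+1/h+ik}=\frac{D(-k)}{D(k)} .
$$

Suppose that the zeros of $D$ are $i\gamma$, $N-1$ resonance pairs and a virtual state $-iK$, as in model A at large coupling. By Eq. (19), $(1/h)'=(1-X)/(2\gamma X)$ at $E_0$, so the first form of $S$ has the residue $-2i\gamma X$ at $k=i\gamma$. The second form has the residue

$$
2i\gamma\,\frac{\gamma-K}{\gamma+K}\prod_j\frac{1}{1+\epsilon_j}.
$$

Equating the two and using Eq. (9), with $J$ the set of all resonances, we obtain

$$
1-X=Z_J+\frac{2\gamma}{K+\gamma}. \tag{22}
$$

The last term is the value that Weinberg's formula assigns to an isolated pair of poles, which underlies the pole counting rule [20]. The neighbours supply exactly the remainder.

As a check, take $g\to\infty$ near a zero $e_j$ of $h$, and let $\rho_j=-1/h'(e_j)\propto1/g^2$. Equation (18) gives $\Gamma_j\simeq2\rho_j\sqrt{e_j}/(e_j+\varkappa^2)$. The normalised compact state has the components $\sqrt{c_l\rho_j}/(e_j-\Delta_l^2)$, and its direct overlap with the vector (19) gives $Z_j\simeq2\varkappa\rho_j/(e_j+\varkappa^2)^2$. These two expressions satisfy Eqs. (8) and (9).

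### B. With exchange forces

Now add any bounded potential $U(r)\ge-U_0$, with $U_0\ge0$, that vanishes at infinity. A Yukawa potential of either sign qualifies if the vertices are placed at some $R>0$. Consider again a bound state below the lowest bare level.

Multiply the exterior equation by $\psi_0^*$, integrate, and use Eq. (19):

$$
E_0X=\|\psi_0'\|^2+\int_R^\infty U|\psi_0|^2dr+\Big(\frac1\sigma-\varkappa\Big)|u_0|^2 .
$$

Since $E_0<0$ and $\sigma>0$, this implies $\|\psi_0'\|^2\le U_0X+|\varkappa||u_0|^2$. In addition, $|u_0|^2\le2\|\psi_0\|\|\psi_0'\|$. The ratio $t=|u_0|^2/X$ therefore obeys $t^2/4\le U_0+|\varkappa|t$, and Eq. (20) gives

$$
\frac{1-X}X\le\frac{32\pi}{m\,g_1^2}\left(|\varkappa|+\sqrt{\varkappa^2+U_0}\right). \tag{23}
$$

Combining Eq. (6) with $Z_j\le1-X\le|u_0|^2/c_1$, we find for every resonance

$$
\Gamma_j\,\mathrm{Im}L_j\le\frac{32\pi}{m\,g_1^2}\,|E_j-E_0|^2 . \tag{24}
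$$

For $U=0$, $\mathrm{Im}L_j$ is simply the decay momentum $p_j$. A resonance at bounded distance from the molecule thus has a width of order $1/g^2$ at most, unless $\mathrm{Im}L_j\to0$. In that exceptional case the pole approaches a resonance of the exterior potential problem with a real boundary condition.

This answers, for exchange forces represented by a potential, the question raised in Ref. [2]. Such forces can prevent binding. If the bound state is present, however, they spoil neither its molecular nature nor the decoupling of the compact states.

## V. Disclaimer and discussion

The results hold within Hamiltonian quantum mechanics with two-body exterior channels. Open three-body channels and the decay of the molecule itself are not included. The closed forms of Secs. III A and III B that involve $\epsilon_j$ require $S$ waves and no forces beyond $R$. Otherwise Eq. (4) has to be evaluated with the appropriate exterior solutions. For several channels, optimality was proved without imposing time-reversal invariance.

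The probability $Z_J$ refers to the dressed states. The weight of a bare state of a particular quark model can differ from it. That weight is not observable, since a unitary transformation in $\mathcal K$ changes it while leaving the $S$ matrix intact.

Two features of the picture of Ref. [2] need to be qualified. First, Eq. (10) holds for every binding mechanism. Narrow neighbours are therefore not by themselves evidence for a strong bare coupling. Second, small mixing and small widths are different statements, because $\epsilon_j$ is proportional to $\gamma$. By Sec. III C, a sufficiently shallow molecule can have a broad neighbour and still mix with it very little. The width then shows up in the effective range, as in Eq. (12).

## VI. Implications for the $D_{s1}(2460)$ and $X(3872)$

The estimates below use the closed forms and neglect exchange forces beyond $R$. They treat the molecules as stable, with exterior tails only in the $S$-wave channels named. Other decay modes of the resonance, such as $D$ waves, then add a positive term to $\mathcal N_{jj}$ and nothing to $w_j$, so the upper bounds remain valid.

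The $D_{s1}(2460)$ and $D_{s1}(2536)$ have masses of 2459.5 and 2535.1 MeV, and the latter has a width of $0.92\pm0.05$ MeV [21]. The $D^{*0}K^+$ and $D^{*+}K^0$ thresholds lie at 2500.5 and 2507.9 MeV. Equation (8) gives $\epsilon\simeq0.013$ and $0.016$ in the two channels, and Eq. (14) yields

$$
Z_{D_{s1}(2536)}\lesssim1.7\% . \tag{25}
$$

No value of $R$ is needed, although $\gamma R$ is not small for this system. The bound applies to both the weak-coupling and the strong-coupling scenario of Ref. [2], since they share the same poles.

For the $X(3872)$ we take $E_B=0.16$ MeV [22] and a splitting of 8.2 MeV between the neutral and charged $D\bar D^*$ thresholds. As the neighbour we take the $\chi_{c1}(4010)$, using its Breit–Wigner mass of 4012.5 MeV and width of 62.7 MeV [23] in place of the pole parameters. The exact form of Eq. (8) gives $\epsilon\simeq0.015$ in the neutral channel and $0.11$ in the charged one. Equation (14) then limits the admixture to about 10%, and Eq. (16) lowers this to about 6% for equal branching fractions. These two numbers are only indicative, since pion exchange matters for this system.

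## VII. Summary

We have shown that the mixing between a hadronic molecule and its neighbouring resonances is determined by their pole parameters and the long-range force. The general answer is Eq. (4). For one $S$-wave channel it reduces to the product formula (9), and for several channels it leads to the bounds (14), (16) and (17). The condition that the probabilities add up to at most one is the only constraint on these data.

The decoupling found in Ref. [2] at infinite coupling is a limiting case. In that model it takes the form of the inequalities (21), (23) and (24), which hold at finite coupling and for any number of quark states. The last two hold with exchange forces of either sign. Whether a given neighbour may be left out of a molecular description can thus be assessed from its measured pole position.
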